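\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{tm}{Theorem}

\newcommand{\com}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\bpf}{\noindent {\em Proof.} }
\newcommand{\epf}{\qed \vspace{+10pt}}

\begin{document}
\title{Cotangent lines on Fulton-MacPherson spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\pagestyle{plain}
\setcounter{section}{-1}
\section{\bf{Introduction}}

Let $X$ be a nonsingular quasi-projective complex variety of dimension
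$d\geq 1$, and let
$$\rho: X[n]\to X^n$$
be the Fulton-MacPherson space of $n$ ordered points [FM]. Its boundary
is a simple normal crossing divisor, with a component $D_S$ for each
subset $S\subset [n]=\{1,\ldots,n\}$ of size at least 2. Put
$$\LL_i=\oh\Big(\sum_{S\ni i}D_S\Big),\qquad \psi_i=c_1(\LL_i).$$
A point of $X[n]$ is a degeneration of $X$ with $n$ distinct markings,
and the cotangent space at the $i^{th}$ marking is
$\Omega_X\otimes\LL_i$. For integers $k_1,\ldots,k_n\geq0$, write
$$\psi^k=\psi_1^{k_1}\cdots\psi_n^{k_n},\qquad
\LL^k=\LL_1^{k_1}\otimes\cdots\otimes\LL_n^{k_n}.$$
We determine the push-forward of $\psi^k$ and every higher direct image
of $\LL^k$, in all dimensions.

When $d=1$, the fibers of $\rho$ are products of moduli spaces of stable
rational curves, where both questions have classical answers. The
integrals are multinomial coefficients, and their generating series
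solves the dispersionless KdV hierarchy [W]. The line bundles have no
higher cohomology by a theorem of Pandharipande [P], and their Euler
characteristics were put in closed form by Lee [Le].

For $d\geq2$, the integrals of the $\psi$ classes form one side of
Nesterov's wall-crossing formula for Hilbert schemes of points [N]. The
presentation of the Chow ring in [FM] reduces any one of them to a finite
calculation. Nesterov proves a dilaton equation, and a string equation for
insertions divisible by the Euler class of the cotangent space. He obtains
further constraints from the weighted spaces of Routis [R], and he suggests
that $\com^d[n]$ should have a combinatorics and a representation theory
comparable to those of the Hilbert scheme. As far as we know, there has
been no general evaluation of the integrals for $d\geq 2$, and no
counterpart of Pandharipande's theorem. The latter cannot hold unchanged:
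already for $n=2$, the bundle $\LL_i$ restricts to $\oh(-1)$ on the
exceptional fibers $\proj^{d-1}$.

One class of forests answers both questions. A {\em decorated forest}
$F$ is a rooted forest on the vertex set $[n]$ in which each child is
larger than its parent, together with an integer $j_v\geq0$ at each
vertex $v$ which is not a root. The {\em load} of such a vertex is
$$\mu_v=\sum_{w}(d+j_w-k_w),$$
where $w$ runs over the subtree with root $v$, including $v$. We call $F$
{\em admissible} if every vertex $v$ satisfies
\begin{equation}\label{adm}
k_v\ \geq \sum_{c \text{ a child of } v}\max(\mu_c,0).
\end{equation}
Let $r(F)$ be the number of edges, and define the {\em excess} by
$$\varepsilon(F)=\sum_{v}k_v-\sum_{v\text{ not a root}}(d+j_v).$$
By (\ref{adm}) at the roots, each component of an admissible forest has
nonnegative excess. So there are finitely many admissible forests for
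given $k$.

Let $\Delta_F\subset X^n$ be the locus where the coordinates in each
component of $F$ agree. Let $h_j\in A^j(X)$ be the complete symmetric
function of degree $j$ in the Chern roots of $T_X$. Chow rings have
$\Q$-coefficients throughout.

\begin{tm}\label{trees}
In $A^*(X^n)$,
$$\rho_*(\psi^k)=\sum_{F}\,(-1)^{(d-1)r(F)}\,[\Delta_F]
\prod_{v\ \mathrm{not\ a\ root}}\mathrm{pr}_v^*(h_{j_v}),$$
where the sum is over the admissible forests of excess $0$.
\end{tm}

\noindent All terms on a given diagonal have the same sign. For a
projective surface, for example, we find
$$\int_{X[3]}\psi_1^6=\int_X(3c_1^2-2c_2),\qquad
\int_{X[3]}\psi_1^2\psi_2^2\psi_3^2=\int_X(6c_1^2-4c_2).$$
The proof uses only the blow-up formula, so the theorem also holds
equivariantly, in particular for $\com^d[n]$.

The generating series is given by a single equation. Let
$$\ee(z)=\sum_{i=0}^d c_i(T_X)(-z)^{d-i}.$$
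We expand rational functions at $z=\infty$ and write $[\ \cdot\ ]_+$ for
the polynomial part. If $f=\sum\gamma_mz^m$ lies in $A^*(X)[z]$, then
$f(\psi_i)$ denotes $\sum\rho^*\mathrm{pr}_i^*(\gamma_m)\psi_i^m$. For
projective $X$, let
$$\lan f_1,\ldots,f_n\ran=\int_{X[n]}f_1(\psi_1)\cdots f_n(\psi_n).$$
Given $t=\sum t_mz^m$, there is a unique power series $q$ in the $t_m$,
with coefficients polynomial in $z$ and no constant term, for which
\begin{equation}\label{fund}
\big[\,\ee\cdot\exp(q/\ee)\,\big]_+=\ee+t.
\end{equation}

\begin{tm}\label{series}
If $X$ is projective and the $t_m$ are formal elements of $A^*(X)$, then
$$\sum_{n\geq0}\frac1{n!}\lan \underbrace{t,\ldots,t}_n\ran
=\exp\Big(\int_X q|_{z=0}\Big).$$
\end{tm}

\noindent For $d=1$ and $c_1=0$, equation (\ref{fund}) is the familiar
parameterization of Givental's cone for a point [G]. Both halves of the
genus 0 case of Witten's conjecture extend to all $d$. Let $u$ be the
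remainder of $q$ upon division by $\ee$.

\begin{tm}\label{witten}
{\rm (i)} If $X$ is projective and $f$ has degree at most $d$ in $z$, then
$$\lan f,g_1,\ldots,g_n\ran=\Big(\int_Xf(0)\Big)\lan g_1,\ldots,g_n\ran
-\sum_{i=1}^n\big\lan g_1,\ldots,[fg_i/\ee]_+,\ldots,g_n\big\ran.$$
These equations determine all the integrals.

{\rm (ii)} The $d$ coefficients of $u$ solve the system of commuting flows
$$\frac{\partial u}{\partial t_m}=\big[z^m\exp(-u/\ee)\big]_+\cdot
\frac{\partial u}{\partial t_0}\quad \mathrm{mod}\ \ee,$$
with $u=t_0$ when $t_1=t_2=\cdots=0$.
\end{tm}

\noindent The equations of [N] are the case $f=\ee$ of (i) and the case in
which $f=1$ and every $g_i$ is divisible by $\ee$. For $\ee=-z$, the flows
in (ii) are $\partial u/\partial t_m=(u^m/m!)\,\partial u/\partial t_0$.

Our principal theorem shows that the sign in Theorem \ref{trees} is the
parity of a cohomological degree. To a decorated forest, attach the vector
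bundle
$$\WW_F=\bigotimes_{v\text{ not a root}}
\mathrm{pr}_v^*\big(\det T_X\otimes\Sym^{j_v}T_X\big)\Big|_{\Delta_F},$$
viewed as a sheaf on $X^n$.

\begin{tm}\label{direct}
The sheaf $R^p\rho_*\LL^k$ has a finite filtration with associated graded
sheaf
$$\bigoplus_F\WW_F,$$
where the sum is over the admissible forests, of any excess, with
$(d-1)\,r(F)=p$.
\end{tm}

The higher dimensional version of $\overline M_{0,n+1}$ is the space
$T_{d,n}$ of Chen, Gibney, and Krashen [CGK]. For $V=\com^d$ and $n\geq2$,
it is the fiber of $V[n]\to V^n$ over the origin, a nonsingular projective
variety of dimension $d(n-1)-1$. Besides the $\LL_i$, it carries the
restriction $\LL_\infty$ of $\oh(-D_{[n]})$. Let $W_F$ be the
representation $\bigotimes_v(\det V\otimes\Sym^{j_v}V)$, the product again
being over the vertices which are not roots.

\begin{tm}\label{bott}
For $k_1,\ldots,k_n,m\geq0$, there is an isomorphism of
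$GL(V)$-representations
$$H^p(T_{d,n},\LL^k\otimes\LL_\infty^m)\cong\bigoplus_F\,
W_F\otimes\Sym^{m-\varepsilon(F)}\big(V^*\otimes\com^{\,n-1-r(F)}\big),$$
where the sum is over the admissible forests with $(d-1)\,r(F)=p$ and
$\varepsilon(F)\leq m$. In particular, the cohomology vanishes unless
$p$ is one of $0,\ d-1,\ \ldots,\ (n-1)(d-1)$.
\end{tm}

\noindent For $n=2$, this is the cohomology of line bundles on
$\proj^{d-1}$. For $d=1$, we recover the vanishing theorem of [P],
together with a formula for $h^0$ free of cancellation.

Theorems 1-3 are proven in Section 1. We take a push-forward whose value
is obvious, compute it through the blow-ups which lead to $X[n]$, and solve
the resulting relations. Theorems 4-5 need different tools, since
$\LL^k$ is in general neither relatively nef nor relatively anti-nef. We
resolve its Serre dual by line bundles whose direct images are multiplier
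ideals. A Gr\"obner degeneration then turns the problem into the homology
of certain posets of set partitions. These posets are shellable, and the
admissible trees are their decreasing chains.

\section{\bf{Relations via blow-ups}}

\subsection{Intermediate spaces}
For $S\subset[n]$ of size at least 2, let $\Delta_S\subset X^n$ be the
corresponding diagonal and $I_S$ its ideal. Let $\GG$ be a collection of
such subsets which is closed under passage to larger subsets. Let $X_\GG$
be the blow-up of $X^n$ along $\prod_{T\in\GG}I_T$. Equivalently, $X_\GG$
is obtained by blowing up the proper transforms of the $\Delta_T$, for
$T\in\GG$, in order of decreasing $|T|$. It is nonsingular, with a boundary
divisor $D_T$ for each $T\in\GG$. These spaces are wonderful
compactifications in the sense of [Li]; see also [R], [Pe]. The extreme
cases are $X^n$ and $X[n]$. On $X_\GG$, we set
$\psi_i=\sum_{i\in T\in\GG}D_T$.

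Let $S$ be maximal among the subsets of size at least 2 outside $\GG$, and
let $Z\subset X_\GG$ be the proper transform of $\Delta_S$. Collapse $S$ to
a point $*$. The images of the members of $\GG$ form a collection $\GG/S$
of subsets of $[n]/S$. It consists of the members of $\GG$ disjoint from
$S$ and of all sets of size at least 2 which contain $*$. We need three
properties of this construction.
\begin{enumerate}
\item[(a)] $X_{\GG\cup\{S\}}$ is the blow-up of $X_\GG$ along $Z$, and
$Z\cong X_{\GG/S}$. Each $D_T$, $T\in \GG$, pulls back to $D_T$.
\item[(b)] $\psi_i|_Z$ equals $\psi_*$ for $i\in S$, and equals $\psi_i$
for $i\notin S$.
\item[(c)] The normal bundle of $Z$ is
$(T_X\otimes\oh(-\psi_*))^{\oplus(|S|-1)}$, with $T_X$ taken at the
point $*$.
\end{enumerate}
They come from the position of the successive centers relative to the
transform of $\Delta_S$ [FM], [Li]. The center indexed by $T$ lies in this
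transform if $T\supset S$, and is transverse to it if $T\cap S=\emptyset$.
In the remaining case, the two were separated when $\Delta_{S\cup T}$ was
blown up. Only centers of the first kind change the normal bundle, each by
a twist with $\oh(-D_T)$ [F, B.6.10].

\subsection{Relations}
For $f_i\in A^*(X)[z]$, let $\Psi_\GG(f_1,\ldots,f_n)\in A^*(X^n)$ be the
push-forward of $\prod f_i(\psi_i)$ from $X_\GG$. We drop the subscript
when $X_\GG=X[n]$. For a nonempty set $B\subset[n]$, define
$$f_B=\Big[\,\ee^{1-|B|}\prod_{i\in B}f_i\,\Big]_+.$$
A partition $P$ of $[n]$ gives a diagonal embedding
$\Delta_P:X^P\to X^n$.

The next identity is a version for cycles, with arbitrary insertions, of
the wall-crossing for weighted points considered in [N]. The case of
curves goes back to [AG]; see also [BC].

\begin{pr}\label{rel}
$\displaystyle f_1(0)\times\cdots\times f_n(0)
=\sum_P\Delta_{P*}\Psi\big((f_B)_{B\in P}\big).$
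\end{pr}

\bpf
We show that $\Psi_\GG(f_1,\ldots,f_n)$ is the sum of the terms on the
right for which no block of $P$ belongs to $\GG$. The proposition is the
case $\GG=\emptyset$. We use induction on $n$ and on the number of subsets
outside $\GG$. There is nothing to prove if $X_\GG=X[n]$. Otherwise, choose
$S$ as in Section 1.1.

Let $\pi$ be the blow-up of a nonsingular center $\iota:Z\to Y$ whose
normal bundle has Chern roots $\nu_1,\ldots,\nu_s$. The exceptional divisor
satisfies $\pi_*(E^m)=(-1)^{s-1}\iota_*h_{m-s}(\nu)$ for $m\geq1$. Hence,
for a polynomial $H(x)$ with coefficients in $A^*(Y)$,
$$H(0)=\pi_*H(E)+\iota_*\Big[\frac{H(x)}{\prod_a(\nu_a-x)}\Big]_+
\Big|_{x=0}.$$
Apply this to the blow-up in (a), with
$$H(x)=\prod_{i\in S}f_i(\psi_i+x)\prod_{i\notin S}f_i(\psi_i).$$
By (c), the denominator is $\ee(\psi_*+x)^{|S|-1}$. Taking the polynomial
part commutes with translation of the variable. By (b), we obtain
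$$\Psi_\GG(f_1,\ldots,f_n)=\Psi_{\GG\cup\{S\}}(f_1,\ldots,f_n)
+\Delta_{S*}\Psi_{\GG/S}\big(f_S,(f_i)_{i\notin S}\big).$$
By induction, the first term accounts for the required partitions in
which $S$ is not a block. A partition of $[n]/S$ with no block in $\GG/S$
has $\{*\}$ as a block. So the second term accounts for the required
partitions in which $S$ is a block.
\epf

\subsection{Proof of Theorems 1 and 2}
Equation (\ref{fund}) reads
$$t=q+\sum_{m\geq2}\frac1{m!}\big[\ee^{1-m}q^m\big]_+.$$
This formal change of variables is tangent to the identity. Write its
inverse as
$$q=\sum_{n\geq1}\frac1{n!}\,\varphi(\underbrace{t,\ldots,t}_n),$$
with $\varphi$ symmetric and multilinear over $A^*(X)$, and
$\varphi(f)=f$. Composing the two series, we see
\begin{equation}\label{inverse}
\sum_{P\text{ a partition of }C}\varphi\big((f_B)_{B\in P}\big)=0
\qquad\text{for } |C|\geq2.
\end{equation}
We claim
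\begin{equation}\label{conn}
\Psi(f_1,\ldots,f_n)=\sum_P\Delta_{P*}\Big(\prod_{B\in P}
\mathrm{pr}_B^*\,\varphi\big((f_i)_{i\in B}\big)\big|_{z=0}\Big).
\end{equation}
The relations of Proposition \ref{rel} determine $\Psi$ by induction on
$n$. Substitute the right side of (\ref{conn}) in these relations, and
collect terms according to the coarser of the two partitions which occur.
By (\ref{inverse}), only the partition into singletons survives, and it
contributes $f_1(0)\times\cdots\times f_n(0)$. This proves (\ref{conn}).
Integration and the exponential formula give Theorem \ref{series}.

To compute $\varphi$, write $q/\ee=\alpha+\beta$, where $\alpha$ is the
polynomial part and $\beta=u/\ee$ contains only negative powers of $z$.

\begin{lm}\label{vary}
The variations of $q$ and $t$ are related by
$$\delta q=\exp(-\alpha)\cdot\big[\exp(-\beta)\,\delta t\big]_+.$$
\end{lm}

\bpf
By (\ref{fund}), $\delta t=[\exp(\beta)\cdot\exp(\alpha)\,\delta q]_+$,
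and $\exp(\alpha)\,\delta q$ has polynomial coefficients. Multiplication by
$\exp(\pm\beta)$ preserves the space of series with only negative powers of
$z$. Hence the operators $g\mapsto[\exp(\pm\beta)g]_+$ on polynomials are
mutually inverse.
\epf

\begin{lm}\label{phi}
We have
$$\varphi(z^{k_1},\ldots,z^{k_n})=(-1)^{(d-1)(n-1)}
\sum_F z^{\varepsilon(F)}\prod_{v\neq1}h_{j_v},$$
where the sum is over the admissible trees on $[n]$.
\end{lm}

\bpf
The case $n=1$ is clear. Put $t=\sum s_iz^{k_i}$, apply Lemma \ref{vary} to
$\partial/\partial s_1$, and extract the coefficient of $s_2\cdots s_n$.
The result is a sum over the partitions of $\{2,\ldots,n\}$. Each block $C$
supplies one term of the series
$$-\frac{\varphi\big((z^{k_i})_{i\in C}\big)}{\ee}
=\varphi\big((z^{k_i})_{i\in C}\big)\cdot(-1)^{d-1}
\sum_{j\geq0}h_jz^{-d-j}.$$
By induction, these terms are indexed by an admissible tree on $C$ and a
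decoration $j$ of its root $c=\min C$. The power of $z$ in such a term is
$-\mu_c$. Attach all the roots $c$ to the vertex 1. The terms with
$\mu_c\leq0$ belong to $\alpha$ and stand outside the bracket. Those with
$\mu_c>0$ belong to $\beta$ and multiply $z^{k_1}$ inside the bracket. The
product survives exactly when $k_1\geq\sum_c\max(\mu_c,0)$, which is
(\ref{adm}) at the vertex 1. Its total power of $z$ is
$k_1-\sum_c\mu_c=\varepsilon(F)$.
\epf

Theorem \ref{trees} is the combination of (\ref{conn}) and Lemma
\ref{phi}. \qed

\subsection{Proof of Theorem 3}
By (\ref{fund}), $\exp(q/\ee)=1+t/\ee+O(z^{-d-1})$. If $\deg f\leq d$, the
variation $\delta q=f$ therefore corresponds to
$$\delta t=[f\exp(q/\ee)]_+=f+[ft/\ee]_+.$$
The derivative of the series in Theorem \ref{series} in this direction is
$\int_Xf(0)$ times the series. Polarizing in $t$ gives the equations in (i).
A nonzero integral over $X[n]$ has $\sum k_i\leq dn$, so some $k_i$ is at
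most $d$. The equations then reduce it to integrals over $X[n-1]$.

For (ii), let $p_m=[z^m\exp(-u/\ee)]_+$. This is a polynomial in $z$ and in
the coefficients of $u$, and $p_0=1$. Lemma \ref{vary} gives
$\partial q/\partial t_m=p_m\cdot\partial q/\partial t_0$, and the flows
are the reductions modulo $\ee$. If $t=t_0$, then $q=t_0$ solves
(\ref{fund}).

To see that the flows commute, let $u$ be an arbitrary function of $x=t_0$,
and put $w=\partial_xu$. The $l^{th}$ flow is
$\partial_lu=p_lw-\ee\,[p_lw/\ee]_+$. Any variation of $u$ has degree less
than $d$, so $\delta p_m=-[p_m\,\delta u/\ee]_+$. Therefore
$$\partial_lp_m=-[p_mp_lw/\ee]_+-p_m\,\partial_xp_l.$$
Modulo $\ee$, we conclude
$$\partial_l\partial_mu=(\partial_lp_m)\,w+p_m\,\partial_x(p_lw)
=-[p_mp_lw/\ee]_+\,w+p_mp_l\,\partial_xw,$$
which is symmetric in $l$ and $m$. \qed

\section{\bf{Admissible partitions}}

\subsection{A shelling}
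Fix a set $B\subset[n]$ of size $b\geq2$, and integers $j_i\geq0$ for the
elements $i\neq\min B$ of $B$. For nonempty $S\subset B$, put
$$\varepsilon(S)=\sum_{i\in S}k_i-\sum_{i\in S,\ i\neq\min S}(d+j_i).$$
Call $S$ {\em admissible} if $\varepsilon(S)\geq0$. Singletons are
admissible. If $\min B\notin C$, let $\mu(C)=\sum_{i\in C}(d+j_i-k_i)$. For
disjoint sets with $\min A<\min C$, we have
\begin{equation}\label{merge}
\varepsilon(A\cup C)=\varepsilon(A)-\mu(C).
\end{equation}
Let $\tau(j)$ be the number of admissible trees on $B$ with decoration $j$.
It is zero unless $B$ is admissible, which we assume for the rest of
Section 2. Let $\Pi$ be the poset of partitions of $B$ into admissible
blocks, ordered by refinement. It has a least element $\hat0$ and a
greatest element $\hat1$.

We use the following theorem of Bj\"orner and Wachs [BW, Theorem 5.9].
Suppose the cover relations of a finite bounded graded poset of length
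$\ell$ are labeled by a totally ordered set. Suppose each interval has a
unique maximal chain with increasing labels, and that this chain
lexicographically precedes all the others. Then the proper part of the
poset is homotopy equivalent to a wedge of spheres of dimension $\ell-2$,
one for each maximal chain with weakly decreasing labels. Our labeling is a
variant of the one used for weighted partitions in [GW].

\begin{pr}\label{shell}
The poset $\Pi\setminus\{\hat0,\hat1\}$ is homotopy equivalent to a wedge
of $\tau(j)$ spheres of dimension $b-3$.
\end{pr}

\bpf
When two blocks $A$ and $C$ with $\min A<\min C$ are merged, we say that
$A$ absorbs $C$. Give this step the label
$$\big(\min A,\ \mu(C),\ \min C\big),$$
and order the labels lexicographically. The labels along any chain of such
steps are distinct.

Let $P<Q$ in $\Pi$. We construct a chain from $P$ to $Q$ by treating the
blocks of $Q$ in increasing order of their minima. Such a block is a union
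of blocks $A,C_1,\ldots,C_s$ of $P$, where $A$ contains the minimum and the
pairs $(\mu(C_l),\min C_l)$ increase with $l$. Let $A$ absorb
$C_1,\ldots,C_s$ in turn. By (\ref{merge}), the function
$$l\mapsto\varepsilon(A\cup C_1\cup\cdots\cup C_l)$$
is concave. It is nonnegative at $l=0$ and at $l=s$, hence everywhere. So
the chain lies in $\Pi$. In particular, each cover relation of $\Pi$ merges
just two blocks, and $\Pi$ is graded of length $b-1$.

The labels of this chain increase. At each stage, it takes the step of
strictly smallest label among all mergers within a block of $Q$, so it is
lexicographically first. Now consider any increasing chain from $P$ to $Q$.
A block $C$ absorbed by $A$ must be a block of $P$: otherwise $C$ was formed
at an earlier step whose label begins with $\min C>\min A$. Thus a block
which has grown is never absorbed, so it contains the minimum of its block
of $Q$. The set of labels is therefore that of our chain, and the two chains
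agree.

It remains to count the decreasing chains from $\hat0$ to $\hat1$. A maximal
chain defines a tree on $B$, in which $\min C$ is a child of $\min A$
whenever $A$ absorbs $C$. Children are larger than their parents. In the
lattice of all partitions of $B$, each such tree comes from exactly one
decreasing chain. In this chain, the vertices $v$ are treated in decreasing
order, and $v$ absorbs the subtrees of its children $c$ in decreasing order
of $(\mu_c,c)$. The positive loads come first. By (\ref{merge}), the least
value of $\varepsilon$ on the blocks with minimum $v$ is
$$k_v-\sum_c\max(\mu_c,0).$$
So the chain lies in $\Pi$ if and only if (\ref{adm}) holds at every
vertex.
\epf

\subsection{Nested sets}
A collection $N$ of subsets of size at least 2 is {\em nested} if any two
members are disjoint or comparable. The empty collection is allowed. Let
$P(N)$ be the partition whose blocks of size at least 2 are the maximal
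members of $N$. Let $\Sigma(j)$ be the simplicial complex whose faces are
the nested collections of admissible proper subsets of $B$.

\begin{pr}\label{nest}
The reduced cohomology of $\Sigma(j)$ is concentrated in degree $b-3$, where
it has rank $\tau(j)$.
\end{pr}

\bpf
If $b=2$, then $\Sigma(j)$ has only the empty face and $\tau(j)=1$. In
general, $N\mapsto P(N)$ is an order preserving map from the nonempty faces
of $\Sigma(j)$ to $\Pi\setminus\{\hat0,\hat1\}$. The faces with $P(N)\leq P$
form a cone, since any block of $P$ of size at least 2 can be added to each
of them. By Quillen's fiber lemma [Q, Proposition 1.6], the map is a homotopy
equivalence. Now apply Proposition \ref{shell}.
\epf

\section{\bf{A resolution by multiplier ideals}}

\subsection{The complex}
We assume $n\geq2$, as Theorem \ref{direct} is trivial for $n=1$. We use the
following properties of $X[n]$ from [FM]. The sets $T$ for which $D_T$ passes
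through a given point are nested. The order of vanishing along $D_T$ is the
$I_T$-adic order, and
$$I_S\cdot\oh_{X[n]}=\oh\Big(-\sum_{T\supset S}D_T\Big).$$
The relative canonical divisor of $\rho$ is
$$K=\sum_T\big(d(|T|-1)-1\big)D_T.$$
Write $k_S=\sum_{i\in S}k_i$. We study the relative Serre dual of $\LL^k$,
$$M=\oh\Big(K-\sum_Tk_TD_T\Big)=\oh\Big(-\sum_Ta_TD_T\Big),\qquad
a_T=k_T-d(|T|-1)+1.$$
By convention, $I_S^a=\oh_{X^n}$ for $a\leq0$. For a nested collection $N$,
let
$$J_N=\sum_{S\in N}I_S^{a_S}.$$
The quotient maps, with simplicial signs, define a complex $\CC$ on $X^n$
with terms
$$\CC^p=\bigoplus_{|N|=p}\oh_{X^n}/J_N,\qquad p\geq0.$$

\begin{pr}\label{model}
$R\rho_*M$ is isomorphic to $\CC$ in the derived category of $X^n$.
\end{pr}

The ideals attached to one nested collection are monomial in common
coordinates. Suppose first $X=\com^d$, and let $x_i$ be the $d$-tuple of
coordinates of the $i^{th}$ point. If $i$ is a non-minimal element of some
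member of $N$, let $S(i)$ be the smallest such member, and put
$y_i=x_i-x_{\min S(i)}$. Otherwise, put $y_i=x_i$. This change of coordinates
is unitriangular, and
\begin{equation}\label{coord}
I_S=(y_i:\ i\in S,\ i\neq\min S)\qquad\text{for all } S\in N.
\end{equation}
For general $X$, the same description holds in the completed local ring at a
point of $X^n$, for those $\Delta_S$ which contain the point.

\subsection{Multiplier ideals}
Let $N$ be nested, and let $T$ be any subset of size at least 2. We say
$i\in T$ is {\em covered in $T$} if $i\in S\subset T$ for some $S\in N$. Let
$k(N,T)$ be the sum of the $k_i$ over the elements covered in $T$. Define
$$M_N=\oh\Big(K-\sum_Tk(N,T)D_T\Big).$$
If $N'\subset N$, then $M\subset M_N\subset M_{N'}\subset\oh(K)$.

\begin{lm}\label{mult}
We have $\rho_*M_N=\bigcap_{S\in N}I_S^{a_S}$, and $R^p\rho_*M_N=0$ for
$p>0$.
\end{lm}

\bpf
For $i$ in the union of the members of $N$, let $S_i$ be the smallest member
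containing $i$. Then $i$ is covered in $T$ exactly when $S_i\subset T$. So
$\rho$ is a log resolution of $\prod_iI_{S_i}^{k_i}$, and this ideal pulls back
to $\oh(-\sum k(N,T)D_T)$. The local vanishing theorem [La, Theorem 9.4.1] says
that $\oh(K-E)$ has no higher direct images whenever $\oh(-E)$ is the pull-back
of an ideal to a log resolution. This gives the second statement.

A function $g$ is a section of $\rho_*M_N$ if and only if
\begin{equation}\label{order}
g\in I_T^{\,k(N,T)-d(|T|-1)+1}\qquad\text{for all } T.
\end{equation}
For $T\in N$, the exponent is $a_T$. Conversely, let
$g\in\bigcap_{S\in N}I_S^{a_S}$, and let $T$ be arbitrary. Let
$U_1,\ldots,U_s$ be the maximal members of $N$ contained in $T$. If $s=0$,
condition (\ref{order}) is empty. Otherwise, the $U_l$ are disjoint, so the
intersection of the ideals $I_{U_l}^{a_{U_l}}$ equals their product. Hence $g$
vanishes along $\Delta_T$ to order at least
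$$\sum_la_{U_l}=k(N,T)-d\sum_l(|U_l|-1)+s\ \geq\ k(N,T)-d(|T|-1)+1,$$
as required.
\epf

\subsection{The resolution}
Let $\Lambda$ be the space of vectors $\lambda=(\lambda_S)$ of nonnegative real
numbers with nested support. The vectors with all $\lambda_S\leq1$ form a
contractible cubical complex $\Lambda_1$. Its open cells are indexed by pairs
$N'\subset N$ of nested collections: $\lambda_S=1$ on $N'$, $0<\lambda_S<1$ on
$N\setminus N'$, and $\lambda_S=0$ elsewhere.

Inside the cellular cochain complex of $\Lambda_1$ with values in $\oh(K)$,
consider the cochains whose value on each cell $(N',N)$ lies in $M_{N'}$. The
facets of this cell are $(N'\cup\{S\},N)$ and $(N',N\setminus\{S\})$, for
$S\in N\setminus N'$. So we obtain a subcomplex $\DD$, with
$$\DD^p=\bigoplus_{N'\subset N,\ |N\setminus N'|=p}M_{N'}.$$

\begin{lm}\label{resol}
The inclusion $M\to\DD$ of the constant $0$-cochains is a quasi-isomorphism.
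\end{lm}

\bpf
We work in the completed local ring at a point of $X[n]$. Let $\TT$ be the
nested collection of boundary divisors through the point, with local equations
$s_T$. Trivialize $\oh(K)$. Then $M$ and all the $M_N$ are ideals generated by
monomials in the $s_T$, so we may treat each monomial $s^\gamma$ separately.
Call $N$ {\em bad} if $s^\gamma\notin M_N$, that is, if
$$k(N,T)>\gamma_T\quad\text{for some } T\in\TT.$$
A nested collection containing a bad one is bad. The cells $(N',N)$ with $N'$
bad form a subcomplex $Y\subset\Lambda_1$, and the $s^\gamma$-part of $\DD$ is
the cochain complex of the pair $(\Lambda_1,Y)$.

We have $k(N,T)\leq k_T$, with equality if $N=\TT$ and $T\in\TT$. So $Y$ is empty
exactly when $s^\gamma\in M$, and then the assertion holds because $\Lambda_1$ is
contractible. We must show that $Y$ is contractible when it is not empty.

Let $Y'\subset\Lambda$ be the set of vectors with bad support. It contains $Y$.
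We first contract $Y'$. To $\lambda\in\Lambda$, attach the function
$$\theta(i,j)=\sum_{S\ni i,j}\lambda_S$$
on pairs of distinct elements of $[n]$. By the standard correspondence between
rooted metric trees and ultrametrics (see [AK]), this identifies $\Lambda$
homeomorphically with the space of nonnegative symmetric functions satisfying
\begin{equation}\label{ultra}
\theta(i,l)\geq\min\big(\theta(i,j),\theta(j,l)\big).
\end{equation}
Condition (\ref{ultra}) is preserved by adding a constant and by taking the
pointwise minimum of two functions. With respect to the support of $\lambda$, an
element $i\in T$ is covered in $T$ if and only if there is $j\in T\setminus\{i\}$
with
\begin{equation}\label{cover}
\theta(i,j)>0\qquad\text{and}\qquad\theta(i,j)>\theta(i,l)\ \text{ for all }
l\notin T.
\end{equation}

Let $\eta$ be the function attached to the vector which equals $1/n$ on $\TT$ and
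$0$ elsewhere. Then $\eta<1$. For $T\in\TT$, the function $\eta$ satisfies
(\ref{cover}) for {\em all} distinct $i,j\in T$. Given $\theta\in Y'$, first move
it linearly to $\theta+1$. This only adds $[n]$ to the support, so we remain in
$Y'$. Now that $\theta\geq1$, follow the path
$$\theta_\sigma=\min\big(\theta,\ \eta+(1-\sigma)\max\theta\big),\qquad
0\leq\sigma\leq1,$$
which runs from $\theta$ to $\eta$. If (\ref{cover}) holds for $\theta$, with
given $i,j$ and $T\in\TT$, then it holds for both arguments of the minimum, and
hence for $\theta_\sigma$. So none of the numbers $k(N,T)$, $T\in\TT$, falls below
its initial value, and the path stays in $Y'$. Thus $Y'$ is contractible.

For $c\geq1$, the map $\kappa_c(\lambda)=(\min(1,c\lambda_S))_S$ sends $Y$ into
itself, and $\kappa_1$ is the identity on $Y$. Each point of $Y'$ has a
neighborhood which $\kappa_c$ sends into $Y$ for all large $c$. The contraction
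above, restricted to the compact set $Y$, has compact image. Composing it with
$\kappa_c$ for large $c$, we see that $\kappa_c:Y\to Y$ is null-homotopic. It is
also homotopic to $\kappa_1$. Hence $Y$ is contractible.
\epf

\subsection{Proof of Proposition \ref{model}}
By Lemmas \ref{mult} and \ref{resol}, $R\rho_*M$ is represented by $\rho_*\DD$,
whose term at the cell $(N',N)$ is $\bigcap_{S\in N'}I_S^{a_S}$. Define
$\rho_*\DD\to\CC$ by the quotient map $\oh\to\oh/J_N$ on the cell
$(\emptyset,N)$, and by zero on all other cells. With the cells suitably oriented,
this is a map of complexes, because the term at $(\{S\},N)$ lies in $J_N$.

Filter both complexes by $|N|$. On the summand of the associated graded map
indexed by $N$, we need the exactness of
$$0\to\bigcap_{S\in N}I_S^{a_S}\to\cdots\to
\bigoplus_{\{S,S'\}\subset N}I_S^{a_S}\cap I_{S'}^{a_{S'}}\to
\bigoplus_{S\in N}I_S^{a_S}\to\oh\to\oh/J_N\to0.$$
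By (\ref{coord}), this can be checked one monomial at a time. A monomial outside
$J_N$ occurs only in the last two terms. A monomial in $J_N$ contributes the
augmented chain complex of a nonempty simplex. In both cases, the sequence is
exact. \qed

\section{\bf{Direct images and Theorems 4-5}}

\subsection{The part supported on one diagonal}
Let $B\subset[n]$ have size $b\geq2$. Define a complex $\CC_B$ on $X^B$ by
$$\CC_B^p=\bigoplus_{|N|=p,\ B\in N}\oh_{X^B}/J_N,$$
where $N$ runs over nested collections of subsets of $B$. For $b=1$, let
$\CC_B=\oh_X$.

\begin{pr}\label{prim}
The complex $\CC_B$ has cohomology only in degree $b-1$. This cohomology sheaf has
a finite filtration whose associated graded sheaf is the vector bundle
$$\bigoplus_F\ \bigotimes_{v\neq\min B}\Sym^{j_v}\Omega_X$$
on the small diagonal, the sum being over the admissible trees on $B$.
\end{pr}

\bpf
We may assume $b\geq2$. Filter $\CC_B$ by the powers of $I_B$. The filtration is
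finite, since every $J_N$ contains $I_B^{a_B}$. Let $V=\com^d$, and let $R$ be the
coordinate ring of $V^B/V$. We use the same symbols $I_S$ and $J_N$ for the ideals
of $R$ defined by the linear diagonals. By (\ref{coord}), the associated graded
complex of $\CC_B$ is the complex of vector bundles on $X$ induced from the frame
bundle by the complex of $GL(V)$-representations
$$E^p=\bigoplus_{|N|=p,\ B\in N}R/J_N.$$
It is enough to compute the cohomology of $E$.

Set $x_{\min B}=0$, so that $R$ is the polynomial ring in the remaining $x_i$.
Choose a term order in which the coordinates of $x_i$ exceed those of $x_{i'}$
whenever $i>i'$. For each $N$, the monomial $y^\alpha$ in the coordinates of
Section 3.1 has leading term $x^\alpha$. Let $j_i=|\alpha_i|$ be its degree in the
$i^{th}$ $d$-tuple of variables. By (\ref{coord}), $J_N$ has a basis consisting of
the $y^\alpha$ for which
$$\sum_{i\in S,\ i\neq\min S}j_i\ \geq\ a_S\qquad\text{for some } S\in N.$$
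This inequality says precisely that $S$ is not admissible for $j$. The leading
terms of the basis are distinct. Hence $x^\alpha$ lies outside the initial ideal
of $J_N$ if and only if all members of $N$ are admissible for $j$.

The term order filters $R$, and therefore $E$, compatibly with the diagonal torus
of $GL(V)$. The associated graded complex is a direct sum over the monomials
$x^\alpha$. The summand is zero if $B$ is not admissible for $j$. Otherwise, it is
the reduced cochain complex of $\Sigma(j)$, with faces of dimension $p-2$ placed
in degree $p$. By Proposition \ref{nest}, its cohomology lies in degree $b-1$ and
has rank $\tau(j)$.

So $E$ has cohomology only in degree $b-1$, and $H^{b-1}(E)$ has the same
character as
$$\bigoplus_j\Big(\bigotimes_{i\neq\min B}\Sym^{j_i}V^*\Big)^{\oplus\tau(j)}.$$
As $GL(V)$ is linearly reductive, the two representations are isomorphic.
\epf

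\subsection{Proof of Theorem 4}
The rank of a partition of $[n]$ is $n$ minus the number of its blocks. Adding a
member to $N$ can only make $P(N)$ coarser. So the terms of $\CC$ for which $P(N)$
has rank at least $r$ form a subcomplex $\CC_{\geq r}$, and
$$\CC_{\geq r}/\CC_{\geq r+1}=\bigoplus_{P\text{ of rank }r}\
\mathop{\boxtimes}_{B\in P}\CC_B.$$
By Proposition \ref{prim} and the K\"unneth formula, this quotient is
quasi-isomorphic to a single sheaf $G_r$ in degree $r$. The sheaf $G_r$ has a
finite filtration with associated graded sheaf
$$\bigoplus_{r(F)=r}\ \bigotimes_{v\text{ not a root}}
\mathrm{pr}_v^*\Sym^{j_v}\Omega_X\Big|_{\Delta_F},$$
summed over the admissible forests.

Each $\Delta_F$ here is nonsingular of codimension $dr$, with normal bundle
$\bigoplus_v\mathrm{pr}_v^*T_X$ summed over the vertices which are not roots. For a
vector bundle $G$ on $\Delta_F$, the sheaf $\mathcal Ext^p(G,\oh_{X^n})$ vanishes
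unless $p=dr$. In that degree, it is $G^*$ twisted by the determinant of the normal
bundle. Therefore
$$R\mathcal Hom(\CC_{\geq r}/\CC_{\geq r+1},\oh_{X^n})$$
is a single sheaf $H_r$, in degree $dr-r$, and $H_r$ has a finite filtration with
associated graded sheaf $\bigoplus_{r(F)=r}\WW_F$.

Let $A_r=R\mathcal Hom(\CC/\CC_{\geq r+1},\oh_{X^n})$. Then $A_{-1}=0$.
Grothendieck duality and Proposition \ref{model} give
$$R\rho_*\LL^k\cong R\mathcal Hom(R\rho_*M,\oh_{X^n})\cong A_{n-1}.$$
We have distinguished triangles
$$A_{r-1}\to A_r\to H_r[-(d-1)r]\to A_{r-1}[1].$$
By induction, $A_{r-1}$ has no cohomology above degree $(d-1)(r-1)$. The only
possible connecting map sends $H_r$ to the cohomology of $A_{r-1}$ in degree
$(d-1)r+1$, so it vanishes. If $d\geq2$, we conclude that
$R^{(d-1)r}\rho_*\LL^k\cong H_r$ and that all other direct images are zero. If
$d=1$, the higher direct images are zero, and $\rho_*\LL^k$ is an iterated
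extension of $H_0,\ldots,H_{n-1}$. \qed

\subsection{Proof of Theorem 5}
Take $X=V$. The blow-up of $V^n$ along the small diagonal is the product of $V$
with the total space of $\oh(-1)$ over $\proj(V^n/V)$. All later centers are pulled
back from the blow-ups of $\proj(V^n/V)$ which produce $T_{d,n}$. Thus $V[n]$ is
the product of $V$ with the total space of $\LL_\infty^{-1}$ over $T_{d,n}$. The
divisor $D_{[n]}$ is the zero section, and each $\LL_i$ is pulled back from
$T_{d,n}$. It follows that
\begin{equation}\label{cone}
H^p(V[n],\LL^k)=\Sym(V^*)\otimes\bigoplus_{m\geq0}
H^p(T_{d,n},\LL^k\otimes\LL_\infty^m).
\end{equation}

The filtration of Theorem \ref{direct} is canonical, and its graded pieces were
identified through an isomorphism of representations. So the theorem holds
$GL(V)$-equivariantly. Since $V^n$ is affine, the left side of (\ref{cone}) has the
character of
$$\bigoplus_{(d-1)r(F)=p}W_F\otimes\Sym\big(V^*\otimes\com^{\,n-r(F)}\big).$$
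The weight spaces for the scalars in $GL(V)$ are finite dimensional, and the
weights are bounded above. We may therefore cancel one factor of $\Sym(V^*)$ from
the two characters.

The scalars act trivially on $T_{d,n}$. They act with weight $1$ on each $\LL_i$ and
with weight $-1$ on $\LL_\infty$. So the summand indexed by $m$ in (\ref{cone}) has
weight $\sum k_i-m$. The representation $W_F$ has weight
$\sum k_i-\varepsilon(F)$. The part of weight $\sum k_i-m$ in
$W_F\otimes\Sym(V^*\otimes\com^{\,n-1-r(F)})$ is thus obtained from the symmetric
power of degree $m-\varepsilon(F)$. The two sides of Theorem \ref{bott} have the
same character, and so are isomorphic. \qed

\end{document}
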